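\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Skeletons of monomial ideals, one monomial at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog, Soleyman Jahan and Zheng attached to a monomial ideal
$I\subset S=K[x_1,\ldots,x_n]$ a chain of skeleton ideals. They showed that its
factors are direct sums of cyclic Cohen--Macaulay modules, and that it determines the
depth of $S/I$. We give a short proof of both results, based on a single colon ideal
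and the depth lemma. The same colon ideal yields their reduction of Stanley's
inequality to the Cohen--Macaulay case.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field, $\Delta$ a simplicial complex and $j\leq \dim K[\Delta]$. The
Stanley--Reisner ring $K[\Delta]$ has depth at least $j$ precisely when the faces of
$\Delta$ with at most $j$ vertices form a Cohen--Macaulay complex. This is due to
Smith \cite[Theorem 3.7]{Sm} in the pure case and to Hibi \cite[Corollary 2.6]{Hi}
without that assumption. Herzog, Soleyman Jahan and Zheng \cite{HSZ} extended it to
any monomial ideal $I\subset S=K[x_1,\ldots,x_n]$. Choose positive integers
$g(1),\ldots,g(n)$ such that all minimal generators of $I$ divide $x^g$, and let the
\emph{skeleton ideal} $I_j$ be generated by $I$ and the products of $j+1$ distinct
powers $x_k^{g(k)}$. Their main theorem \cite[Theorem 1.2]{HSZ} says that, for
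$0\leq j\leq \dim S/I$, the module $I_{j-1}/I_j$ is a direct sum of cyclic
Cohen--Macaulay modules of dimension $j$. From it they derive
\cite[Corollary 1.5]{HSZ} the formula
\[
\depth S/I=\max\{j\leq \dim S/I : S/I_j \text{ is Cohen--Macaulay}\}.
\]

The aim of this note is to simplify the proof of these two results. In \cite{HSZ} one
quotes a dimension formula from \cite{HVZ}, reduces to the top factor, constructs its
generators as meets in a poset, and analyses their annihilators. The shortest earlier
proof that we know is that of Okazaki and Yanagawa
\cite[Lemma 4.2 and Proposition 4.3]{OY}, written for Miller's positively determined
modules \cite{M}. They split each factor into summands, show that each summand is
finite and free over a polynomial subring, and transfer the Cohen--Macaulay property
from that subring to $S$. In both papers the depth formula is then reached by a
separate induction on the dimension, which passes to skeletons of skeletons and treats
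the Cohen--Macaulay case apart. Ficarra's recent version for Serre depth
\cite[Theorem 4.3]{F} also builds on \cite[Theorem 1.2]{HSZ}.

In Section~1 we avoid both the analysis of the summands and the induction on the
dimension. We enlarge an ideal by one monomial at a time, always taking a maximal
available divisor of $x^g$. Every step then has a polynomial ring as its factor
(Lemma~\ref{peel}). Between $I_j$ and $I_{j-1}$ all these rings have dimension $j$,
so $I_{j-1}/I_j$ is Cohen--Macaulay, and its summands simply inherit this property
(Theorem~\ref{layers}). Between $I$ and $I_j$ they all have dimension greater than
$j$, so $\depth S/I_j=\min\{j,\depth S/I\}$ (Corollary~\ref{formula}). Neither
deduction uses the other.

The ingredients have earlier sources. The filtration in Lemma~\ref{peel} is the
simplest of the prime filtrations that Herzog, Vladoiu and Zheng obtain from
partitions of the characteristic poset. For the resulting estimates compare
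\cite[Corollary 2.6 and Proposition 3.1]{HVZ}, and \cite[Lemma 1.1]{P} in the
squarefree case. The summands of $I_{j-1}/I_j$ are those of \cite{HSZ} and
\cite{OY}. Our contribution is the observation that this filtration, which can be
built directly in a few lines, does essentially all the work.

In Section~2 we read off from the same filtration the application to Stanley
decompositions given in \cite[Proposition 2.1 and Corollary 2.2]{HSZ}.

\section{Prime filtrations and skeletons}

Let $K$ be a field and $S=K[x_1,\ldots,x_n]$. We order $\NN^n$ componentwise and fix
$g\in\NN^n$, possibly with zero entries. Call a monomial ideal \emph{$g$-bounded} if
it is generated by divisors of $x^g$. As in \cite{HVZ}, the \emph{characteristic
poset} of two $g$-bounded ideals $L\subset J$ is
\[
P_{J/L}=\{b\in\NN^n : b\leq g,\ x^b\in J\setminus L\}.
\]
It is finite. It is empty only if $L=J$, since otherwise some generator of $J$ lies
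outside $L$. For $b\in \NN^n$ put $Z_b=\{x_k : b(k)=g(k)\}$ and $\rho(b)=|Z_b|$. We
regard $K[Z_b]$ as the $S$-module $S/(x_k : x_k\notin Z_b)$, whose depth and
dimension are both $\rho(b)$.

Besides the inequality $\depth\leq\dim$ for nonzero modules, we use only the
following standard facts. If $0\to U\to M\to N\to 0$ is an exact sequence of finitely
generated graded $S$-modules, then $\dim M=\max\{\dim U,\dim N\}$, and by the depth
lemma \cite[Proposition 1.2.9]{BH}
\begin{align}
\depth M&\geq\min\{\depth U,\depth N\},\label{middle}\\
\depth N&\geq\min\{\depth U-1,\depth M\}.\label{right}
\end{align}
The zero module has infinite depth.

\begin{Lemma}\label{peel}
Let $L\subsetneq J$ be $g$-bounded. Then $J/L$ has a filtration with one factor for
each $b\in P_{J/L}$, generated by $x^b$ and isomorphic to $K[Z_b]$. In particular,
\[
\min\rho(P_{J/L})\leq\depth J/L\leq\dim J/L=\max\rho(P_{J/L}).
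\]
\end{Lemma}

\begin{proof}
Let $b$ be a maximal element of $P_{J/L}$. If $x_k\notin Z_b$, then $x_kx^b$ divides
$x^g$ and lies in $J$, so it lies in $L$ by maximality. If $u\in K[Z_b]$ is a
monomial, then $ux^b\notin L$, because a generator of $L$ dividing $ux^b$ would
divide $\gcd(ux^b,x^g)=x^b$. Hence
\[
L:x^b=(x_k : x_k\notin Z_b),\quad\text{that is,}\quad (L,x^b)/L\cong K[Z_b].
\]
Replacing $L$ by the $g$-bounded ideal $(L,x^b)$ removes exactly the element $b$ from
the poset. Repeating this until the poset is empty gives the filtration. The
estimates follow from (\ref{middle}) and the rule for dimensions.
\end{proof}

Now let $I\neq S$ be $g$-bounded, and write $P=P_{S/I}$ and $d=\dim S/I$. For
$F\subset\{1,\ldots,n\}$ put $y_F=\prod_{k\in F}x_k^{g(k)}$. The skeleton ideals of
$I$ are the $g$-bounded ideals
\[
I_j=I+(y_F : |F|=j+1),\qquad -1\leq j\leq n.
\]
They decrease from $I_{-1}=S$ to $I_n=I$. Equivalently, $I_j$ is generated by $I$ and
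all $x^b$ with $\rho(b)>j$, which is the definition in \cite{HSZ}. A divisor $x^b$ of
$x^g$ lies in $I_j$ if and only if $x^b\in I$ or $\rho(b)>j$. Therefore
\begin{equation}\label{slice}
P_{I_p/I_q}=\{b\in P : p<\rho(b)\leq q\}\qquad\text{for } p\leq q.
\end{equation}

Let $z$ be the number of zero entries of $g$, so that $\rho\geq z$ on $P$. The
maximum of $\rho$ on $P$ is $d$, by Lemma~\ref{peel}. If $b\in P$ and $\rho(b)>z$,
then $b(k)=g(k)>0$ for some $k$. Lowering this entry by one keeps us in $P$ and
lowers $\rho$ by one. Thus
\begin{equation}\label{values}
\rho(P)=\{z,z+1,\ldots,d\}.
\end{equation}
In particular, $I_j=S$ for $j<z$ and $I_j=I$ for $j\geq d$.

\medskip
We come to the main theorem of \cite{HSZ}.

\begin{Theorem}\label{layers}
Let $z\leq j\leq d$. Then $I_{j-1}/I_j$ is Cohen--Macaulay of dimension $j$, and it
is a direct sum of cyclic Cohen--Macaulay modules of dimension $j$.
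\end{Theorem}

\begin{proof}
By (\ref{slice}) and (\ref{values}), the poset of $I_{j-1}/I_j$ is nonempty and
$\rho$ has the constant value $j$ on it. So Lemma~\ref{peel} gives
$\depth I_{j-1}/I_j=\dim I_{j-1}/I_j=j$.

The module is generated by the classes of the $y_F$ with $|F|=j$. A monomial divisible
by $y_F$ and $y_G$, for two different such sets, is divisible by
$y_{F\cup G}\in I_j$. Hence these classes generate submodules spanned by disjoint
parts of the monomial basis of $S/I_j$, and their sum is direct. Each nonzero summand
has depth at least $j$ and dimension at most $j$, so it is Cohen--Macaulay of
dimension $j$.
\end{proof}

\begin{Remark}
If all entries of $g$ are positive, then $z=0$ and the theorem covers
$0\leq j\leq d$. In general $I_{j-1}/I_j=0$ for $j<z$, as happens for
$I=(x_1)\subset K[x_1,x_2]$, $g=(1,0)$ and $j=0$. For such $j$ the statement in
\cite{HSZ} has to be read as referring to the empty direct sum.
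\end{Remark}

The depth formula is a second corollary of Lemma~\ref{peel}.

\begin{Corollary}\label{formula}
Let $t=\depth S/I$. Then $z\leq t\leq d$, and for $z\leq j\leq d$ we have
\[
\dim S/I_j=j\quad\text{and}\quad \depth S/I_j=\min\{j,t\}.
\]
Thus, in this range, $S/I_j$ is Cohen--Macaulay if and only if $j\leq t$, and
\[
\depth S/I=\max\{j\leq d : S/I_j\text{ is Cohen--Macaulay}\}.
\]
\end{Corollary}

\begin{proof}
Lemma~\ref{peel}, together with (\ref{slice}) and (\ref{values}), gives
$z\leq t\leq d$, $\dim S/I_j=j$ and $\depth I_j/I\geq j+1$. Put
$s=\depth S/I_j$, so that $s\leq j$. For the exact sequence
\[
0\To I_j/I\To S/I\To S/I_j\To 0,
\]
inequality (\ref{middle}) gives $t\geq s$, and inequality (\ref{right}) gives
$s\geq\min\{j,t\}$. Hence $s=\min\{j,t\}$.
\end{proof}

This also contains the monotonicity statement \cite[Corollary 1.6]{HSZ}. Moreover,
the bound $\depth I_j/I\geq j+1$ and the long exact sequence of local cohomology give
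$H^i_\mm(S/I)\cong H^i_\mm(S/I_j)$ for $i<j$, where $\mm=(x_1,\ldots,x_n)$. This is
\cite[Corollary 1.4]{HSZ}.

\section{Consequences for the Stanley depth}

Let $L\neq S$ be a monomial ideal. A \emph{Stanley decomposition} of $S/L$ amounts to
a partition of the monomials outside $L$ into finitely many blocks, each consisting of
the monomials of a space $x^cK[Z]$ with $Z\subset\{x_1,\ldots,x_n\}$. The
\emph{Stanley depth} $\sdepth S/L$ is the largest $s$ for which there is such a
partition with $|Z|\geq s$ in every block. We keep the notation of Section~1.

\begin{Proposition}\label{lift}
For $z\leq j\leq d$ one has $\sdepth S/I_j\leq\sdepth S/I$.
\end{Proposition}

\begin{proof}
Take a Stanley decomposition of $S/I_j$ that attains its Stanley depth. Each block
has $|Z|\leq j$, since otherwise it would contain a multiple of some $y_F$ with
$|F|=j+1$. By Lemma~\ref{peel} and (\ref{slice}), the monomials of $I_j\setminus I$
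are partitioned by the spaces $x^bK[Z_b]$ with $b\in P$ and $|Z_b|>j$. Adding these
blocks gives a Stanley decomposition of $S/I$ and does not change the smallest
value of $|Z|$.
\end{proof}

Stanley \cite{St} conjectured the inequality $\sdepth S/I\geq\depth S/I$. Duval,
Goeckner, Klivans and Martin \cite{DGKM} showed that it can fail, but the reduction
of \cite{HSZ} remains meaningful for a fixed ideal or a fixed depth.

\begin{Corollary}
Let $t=\depth S/I$. If $S/I_t$ satisfies Stanley's inequality, then so does $S/I$.
In particular, if the inequality holds for all $t$-dimensional Cohen--Macaulay
quotients of $S$ by monomial ideals, then it holds for all such quotients of depth
$t$, whether Cohen--Macaulay or not.
\end{Corollary}

\begin{proof}
By Corollary~\ref{formula}, the ring $S/I_t$ is Cohen--Macaulay of dimension $t$.
The hypothesis and Proposition~\ref{lift} give
$t\leq\sdepth S/I_t\leq\sdepth S/I$.
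\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition,
Cambridge University Press, 1998.

\bibitem{DGKM} A.~M.~Duval, B.~Goeckner, C.~J.~Klivans and J.~L.~Martin,
A non-partitionable Cohen--Macaulay simplicial complex, \emph{Adv. Math.}
\textbf{299} (2016), 381--395.

\bibitem{F} A.~Ficarra, Serre depth and local cohomology, preprint (2026),
arXiv:2602.17240.

\bibitem{HSZ} J.~Herzog, A.~Soleyman Jahan and X.~Zheng, Skeletons of monomial
ideals, \emph{Math. Nachr.} \textbf{283} (2010), 1403--1408; arXiv:0802.2769.

\bibitem{HVZ} J.~Herzog, M.~Vladoiu and X.~Zheng, How to compute the Stanley depth of
a monomial ideal, \emph{J. Algebra} \textbf{322} (2009), 3151--3169; arXiv:0712.2308.

\bibitem{Hi} T.~Hibi, Quotient algebras of Stanley--Reisner rings and local
cohomology, \emph{J. Algebra} \textbf{140} (1991), 336--343.

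\bibitem{M} E.~Miller, The Alexander duality functors and local duality with monomial
support, \emph{J. Algebra} \textbf{231} (2000), 180--234.

\bibitem{OY} R.~Okazaki and K.~Yanagawa, Alexander duality and Stanley depth of
multigraded modules, \emph{J. Algebra} \textbf{340} (2011), 35--52; arXiv:1003.4008.

\bibitem{P} D.~Popescu, Depth of factors of square free monomial ideals,
\emph{Proc. Amer. Math. Soc.} \textbf{142} (2014), 1965--1972; arXiv:1110.1963.

\bibitem{Sm} D.~E.~Smith, On the Cohen--Macaulay property in commutative algebra and
simplicial topology, \emph{Pacific J. Math.} \textbf{141} (1990), 165--196.

\bibitem{St} R.~P.~Stanley, Linear Diophantine equations and local cohomology,
\emph{Invent. Math.} \textbf{68} (1982), 175--193.

\end{thebibliography}

\end{document}
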